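# Terminating spatiotemporal chaos in excitable media with vanishing energy using an array of control points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that a wave of stimulation passing over an array of control points can remove spiral turbulence from an excitable medium. Each point then receives a supra-threshold pulse, so the energy spent per unit area cannot be made small. In this paper we prove that this cost is avoidable in FitzHugh–Nagumo media with slow recovery. An open-loop signal, combining weak traveling fronts with a weaker random current, returns any initial state to rest with probability exponentially close to one. Its energy per unit area tends to zero with the recovery rate. The result holds for any fixed spacing of the points, for slabs stimulated on one face, and for smooth conduction inhomogeneities of any fixed contrast.

---

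Rotating waves, and the turbulence produced when they break up, occur in excitable systems ranging from chemical reactions to nerve and muscle [1]. In the heart they underlie fibrillation [2], which is treated with shocks strong enough to cause pain and injury. This has prompted a long search for gentler methods of control. Behind that search lies a basic question: is there a minimum energy per unit area that must be paid to silence a medium whose state is unknown?

The excitation threshold suggests that there is, since switching a cell between its resting and excited branches takes a finite stimulus. However, a cell can also be switched by a passing front. At one value of the recovery variable, the *stall* value, a front advances into neither branch, and near this value a very small current can move it either way. Control should therefore be cheap if the whole medium can be brought close to stall. The difficulty is to do this cheaply and without observing the medium, when the recovery variable may vary sharply enough to pin fronts.

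Existing schemes fall into three groups. (i) *Global* schemes include trains of field pulses [3], sub-threshold currents [4], and stimuli designed for a known state [5,6]. Optimization for a known state has lowered the energy in simulations by three orders of magnitude relative to pulse trains [6]. (ii) *Local* schemes rely on rapid pacing [7]. (iii) *Spatially extended* schemes use a mesh, an array or a traveling perturbation [8–10]. Closest to our work, Sridhar and Sinha [11] found numerically that a pulse traveling over an array ends chaos in almost all trials. Their method fails beyond a critical spacing, and their three-dimensional example uses the limit of zero spacing. Sparse surface arrays also fail in recent optogenetic simulations [12]. The rigorous stabilization and tracking results known to us use feedback [13]. In this paper we show that a fixed array, driven without any measurement, terminates arbitrary activity at an energy density that vanishes for slow recovery. To our knowledge, neither this guarantee nor the vanishing cost has been established before.

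We describe the medium by the dimensionless equations

$$\partial_tV=\nabla^2V+F(V)-g+I,\qquad \partial_tg=\epsilon\,(kV-g),\tag{1}$$

where $V$ is the transmembrane potential, $g$ the recovery variable, $I$ the control current and $k>0$. The domain is an $L\times L$ square or an $L\times L\times L_z$ slab, with no-flux boundaries. We make two assumptions on the kinetics.

1. $F$ is Lipschitz with $|F'|\le K$, $F'$ has bounded variation, and $F(0)=0$. Outside an interval $[e_1,e_2]$ with $e_1>0$, we have $F'\le-\mu<-k$.
2. There is a stall value $g_*$ for which $F-g_*$ has exactly three zeros $V_-<V_0<V_+$, with $\int_{V_-}^{V_+}(F-g_*)\,dV=0$. Moreover $V_-<0$, $V_+>e_2$ and $kV_+>g_*$.

An example is the piecewise linear Panfilov current used in Refs. [8,11], with slopes $-20,3,-15$, $k=3$ and $g_*\simeq1.2$, taken here with a single recovery rate.

The control points are congruent patches of any fixed positive size, forming a square array of any fixed spacing $d$. In a slab they may be confined to a thin layer on one face. The current is uniform on each patch and zero elsewhere, and its cost is $E=L^{-2}\iint I^2$. The initial state is arbitrary, except that $V$, $g$ and their gradients are bounded by some $M$. Positive constants $C,c$ may depend on the kinetics, the array, $L_z$ and $M$, but never on $\epsilon$ or $L$. We extend all fields by even reflection across the boundaries. We write $B_R$ for a disc of radius $R$, including the full thickness in the case of a slab.

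The basic element of the control is a *sweep* of strength $\alpha\ll1$. Choose a square lattice of centers that contains the corners of the domain and has spacing between $1/\alpha$ and $2/\alpha$. A ring expands around every center according to

$$\dot r=v(r)\equiv\alpha+\frac1{\max(r,1)},\qquad -\frac1\alpha\le r\le\frac2\alpha .\tag{2}$$

In a negative sweep, the control point at planar position $x$ carries the current

$$I=-A\sum_{x_0}v(r)\,e^{-\kappa|s-r|},\qquad s=\sqrt{1+|x-x_0|^2},\tag{3}$$

summed over the centers $x_0$ within distance $4/\alpha$. The constants $A$ and $\kappa$ are fixed below. A pause of length $1/\alpha$ completes the sweep, which lasts at most $4/\alpha^2$. A positive sweep has the opposite sign, and a *pair* is a negative sweep followed by a positive one. Forcing a front in proportion to its speed and curvature follows Ref. [14].

Equation (3) gives $|I|\le C(\alpha+1/s)$, with $s$ referred to the nearest center. Each ring costs at most $C+C\int_1^{2/\alpha}v(r)\,r\,dr\le C/\alpha$. A sweep therefore has $E\le C\alpha$.

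The full signal is specified by

$$\delta=|\ln\epsilon|^{-1/4},\qquad\gamma=\epsilon^{1/200},\qquad\nu=\epsilon^{1/10},\qquad t_1=|\ln\epsilon|/\epsilon .$$

Time is divided into *windows* of length $T=1/\nu$, grouped into *rounds* of length $\Theta\simeq\gamma^{1/2}/\epsilon$.

- The first window of each round contains a pair of strength $\gamma$.
- In every other window all control points carry the same constant current $\sigma\zeta$. Here $\sigma=\nu^6$, and $\zeta$ is drawn uniformly from $[0,1]$, independently for each window.
- After time $3t_1$, the rounds are grouped into $\lceil\delta^{-3}\rceil$ *blocks* of length $\simeq\delta^2/\epsilon$. The first window of each block has an extra pair of strength $\delta^4$, placed before the other pair.
- After the last block, one negative sweep of strength $4\delta$ ends the control.

The signal lasts less than $4t_1$. Its four components cost at most $C\gamma^{1/2}|\ln\epsilon|$, $C\epsilon^{1/5}|\ln\epsilon|$, $C\delta$ and $C\delta$, respectively. We say that activity is *terminated* if, once the control ends, $V$ stays below $e_1$ and $(V,g)\to(0,0)$ uniformly. Our results are the following.

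**(A)** *There is $\alpha_0>0$ with the following property. If $\alpha\le\alpha_0$, $\epsilon\le\alpha_0\alpha^3$ and $L\ge1/\alpha$, then one negative sweep of strength $\alpha$ terminates every initial state with $|g-g_*|\le\alpha$, at a cost $E\le C\alpha$.*

**(B)** *Let $\epsilon$ be sufficiently small and $L\ge1/\gamma$. For every initial state, the full signal terminates all activity with probability at least $1-L^2\exp(-\epsilon^{-1/2})$, at a cost*

$$E\le C\,|\ln\epsilon|^{-1/4}.\tag{4}$$

The probability refers only to the numbers $\zeta$. Formal asymptotics, which we do not use in the proofs, give spirals of size $\epsilon^{-1/3}$ in which $g-g_*$ is of order $\epsilon^{1/3}$ [15]. For such states (A) gives $E\le C\epsilon^{1/3}$. Result (B) needs no such assumption, and allows domains exponentially larger than a spiral.

Before giving the proofs, we check that the scheme of Ref. [11] cannot achieve this. Start from rest, and let $I_e(t)$ be the current at point $e$. While $V<e_1$ we have $F(V)=-mV$ with $m\ge\mu$, and $\sup|g|\le k\sup|V|$. Duhamel's formula and the Cauchy–Schwarz inequality then give

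$$(1-k/\mu)\sup|V|\le C\max_e\Big(\int I_e^2\,dt\Big)^{1/2}.$$

Thus no excitation occurs unless some point receives an energy $E_0>0$ that is independent of $\epsilon$. A scheme that gives every point the same supra-threshold pulse therefore has $E\ge c$. Under our signal, all but a fraction $C\delta$ of the points receive less than $E_0$ over the entire protocol.

We begin the analysis with some uniform bounds. As $\mu>k$ and $I$ is bounded, all large rectangles $|V|\le P$, $|g|\le kP$ are invariant. Standard parabolic estimates [16] bound $|\nabla V|$ by $C$, and likewise the $L^2$ norms of $\partial_tV$ and $\nabla\nabla V$ on unit space-time cylinders. Hence $|\nabla g|\le C$ and $|\partial_tg|\le C\epsilon$. In particular, $g$ changes by less than $\alpha$ during a sweep with $\epsilon\le\alpha_0\alpha^3$.

The effect of a sweep is found from a barrier of the type introduced by Fife and McLeod [17]. Let $\Phi$ be the standing front, $\Phi''+F(\Phi)=g_*$, which increases from $V_-$ to $V_+$. Choose $\kappa$ so that $\Phi',|\Phi''|\le Ce^{-2\kappa|\xi|}$. For any $r(t)$ with $0\le\dot r\le v(r)$, put $\xi=s-r$. In the region $\xi<1/\alpha$ define

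$$\psi=\Phi(\xi)+q+\theta,\qquad q=3\alpha/\mu,\qquad\theta=\Lambda e^{\lambda(\xi-1/\alpha)},$$

where $\lambda>0$ satisfies $\lambda^2+4\lambda\le\mu$ and $\Lambda$ is a large constant. Since $|\nabla s|^2=1-s^{-2}$,

$$\begin{aligned}N[\psi]&\equiv\partial_t\psi-\nabla^2\psi-F(\psi)+g\\&=g-g_*-(\dot r+\nabla^2s)\Phi'+\Phi''/s^2+[F(\Phi)-F(\Phi+q)]\\&\quad+[\partial_t\theta-\nabla^2\theta+F(\Phi+q)-F(\psi)].\end{aligned}$$

The first bracket is at least $\mu q$ outside a fixed interval of $\xi$, on which $\Phi'\ge c$. It is therefore at least $3\alpha-C\alpha\Phi'$ everywhere. The second bracket is non-negative where $\Phi>e_2$, because $\dot r\le2$ and $0\le\nabla^2s\le2/s$. Elsewhere $\theta\le Ce^{-\lambda/\alpha}$, so this bracket is at least $-\alpha$. Using $1/s\le(1+|\xi|)v(r)$, we obtain

$$N[\psi]\ge g-g_*+2\alpha-C_0\,v(r)\,e^{-\kappa|\xi|},\tag{5}$$

where $C_0$ depends only on $F$.

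The last term must be compensated everywhere, although current enters only at the control points. For a negative sweep, let $p\ge0$ solve $\partial_tp-\nabla^2p+(K+1)p=|I|$ with zero initial value. The Lipschitz bound on $F$ gives

$$N[\psi-p]-I\ge N[\psi]+p .$$

The region $\xi<1/\alpha$ is empty for the first half unit of time. At later times, keep in Duhamel's formula only the contribution of the nearest control point, between $1/2$ and $1/4$ of a time unit earlier. This gives $p\ge cA\,v(r)e^{-\kappa|\xi|}$ in the region. We fix $A=C_0/c$, which depends only on $F$ and the geometry of the array and slab.

It follows that $\psi-p$ is a supersolution as long as $g\ge g_*-2\alpha$. For large $\Lambda$ it exceeds $V$ on the boundary $\xi=1/\alpha$. No initial comparison is needed, since the region starts out empty. When the rings stop, every point has $\xi\le-1/(2\alpha)$ for its nearest center. We conclude that

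$$g\ge g_*-\alpha\ \text{ on }B_{5/\alpha}(x)\text{ initially}\quad\Longrightarrow\quad V(x)\le V_-+C\alpha\ \text{ when the rings stop}.\tag{6}$$

The pause turns this into a two-sided estimate. Suppose that initially $|g-\bar g|\le\alpha$ on $B_{1/\alpha^2}(x)$, for a constant $\bar g\ge g_*$. Let $h(\bar g)\le V_-$ be the lower root of $F=\bar g$. During the pause, compare $V$ with the solutions of $\dot y=F(y)-\bar g\pm2\alpha$ that start from $V_-+C\alpha$ and $\inf V$. Both relax at rate at least $\mu$ to within $C\alpha$ of $h(\bar g)$. Adding $\pm C\exp[(K+3)t+s-0.9/\alpha^2]$, with $s$ measured from $x$, accounts for the exterior. The interior gradient estimate then gives, at the end of the sweep,

$$|V-h(\bar g)|+|\nabla V|\le C\alpha\quad\text{on }B_{1/(2\alpha^2)}(x).\tag{7}$$

Reversing signs gives the counterparts of (5)–(7) for positive sweeps and the upper branch.

Result (A) now follows. By (7), the sweep leaves $(V,g)$ within $C\alpha$ of $(V_-,g_*)$ everywhere. Let $\bar g(t)$ solve $\dot{\bar g}=\epsilon[kh(\bar g)-\bar g]$ starting from $g_*$. It decreases to zero, and $h(\bar g)\le0$ throughout. While $V<e_1$, the deviations $V_1=V-h(\bar g)$ and $g_1=g-\bar g$ obey

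$$\partial_tV_1=\nabla^2V_1-mV_1-g_1+O(\epsilon),\qquad\partial_tg_1=\epsilon(kV_1-g_1),\qquad m\ge\mu .$$

For $k<k'<\mu$ and large $C'$, the rectangle $|V_1|\le C'\alpha$, $|g_1|\le k'C'\alpha$ is invariant. Hence $V\le C'\alpha<e_1$ for all later times. Rectangles of the same shape centered at $(0,0)$, shrinking like $e^{-c\epsilon t}$, then give convergence to rest.

For a general state, we must first show that $g$ becomes spatially smooth. Take a cutoff $0\le\rho\le1$ supported in a disc $B_R$, with $R\ge1$ and $|\nabla\rho|\le1$. Put $Y=\int\rho^2|\nabla g|^2$ and $\varphi_i=\rho\,\partial_iV$. Multiply the first of Eqs. (1) by $-\nabla\cdot(\rho^2\nabla V)$, and use the second to eliminate $\int\rho^2\nabla V\cdot\nabla g$. This gives

$$\frac{\dot Y+2\epsilon Y}{2\epsilon k}=Q+\int|\nabla\rho|^2|\nabla V|^2-\int I\,\nabla\cdot(\rho^2\nabla V)-\frac12\frac d{dt}\int\rho^2|\nabla V|^2,\tag{8}$$

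$$Q=\sum_i\int\big[F'(V)\varphi_i^2-|\nabla\varphi_i|^2\big].$$

The quadratic form $Q$ is non-positive when $V$ is a stable equilibrium of the fast equation. Testing stability with $\nabla V$ is the idea of Casten, Holland and Matano [18]. Trajectories may, however, linger near unstable equilibria. The random current is there to prevent this, in the spirit of the generic stability of monotone systems [19].

To make this quantitative, consider a window $0\le t\le T$ with random current. Let $\chi$ be the indicator function of the control points. Let $U^\zeta$ solve the first of Eqs. (1) from $V(0)$, with $I=\sigma\zeta\chi$ and with $g$ frozen at $g(0)$. This family is bounded for $-1\le\zeta\le2$ and depends only on the past. Put $\eta=\nu^2$ and $y=U^{\zeta+\eta}-V$, where $\zeta$ is now the value drawn. Then

$$\mathcal Ly\equiv(\partial_t-\nabla^2-a)y=\eta\sigma\chi+O(\epsilon T),\qquad a=\frac{F(V+y)-F(V)}y .$$

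Here $|a|\le K$, and $\epsilon T=\nu^9\ll\eta\sigma=\nu^8$. Duhamel's formula gives $y\ge2c_1\eta\sigma$ at $t=1$, for a constant $0<c_1\le1/2$.

Let $p_0$ solve $(K+1-\nabla^2)p_0=\chi$, so that $c\le p_0\le1$ and $\mathcal Lp_0\le\chi-p_0$. Then $\mathcal L(y-b\eta\sigma p_0)\ge0$ for both $b=c_1$ and $b=2c_1$. The maximum principle, applied with $b=2c_1$, shows that $z=y-c_1\eta\sigma p_0$ satisfies

$$c\nu^8\le z\le C,\qquad\mathcal Lz\ge0\qquad(1\le t\le T).\tag{9}$$

The same argument gives $V\ge U^{\zeta-\eta}$. Consequently, at each point with $t\ge1$, the mean of $y>0$ over $\zeta$ is at most

$$\int_0^1\big(U^{\zeta+\eta}-U^{\zeta-\eta}\big)\,d\zeta=\int_{1-\eta}^{1+\eta}U^\zeta d\zeta-\int_{-\eta}^{\eta}U^\zeta d\zeta\le C\eta .$$

Thus $y>\nu$ has conditional probability at most $C\nu$, whatever the past.

Divide the domain into at most $L^2$ cells of side between 1 and 2. For a given cell and window, let $X\in[0,1]$ be the fraction of space-time with $t\ge1$ and $y>\nu$. Its conditional mean is at most $C\nu$. We use the Azuma–Hoeffding inequality [20]: the average of $n$ such variables exceeds $(C+1)\nu$ with probability at most $e^{-n\nu^2/2}$. In one round $n\nu^2\simeq\gamma^{1/2}\nu^3/\epsilon>\epsilon^{-2/3}$, and there are fewer than $1/\epsilon$ rounds. Hence, except with probability $L^2\exp(-\epsilon^{-1/2})$, the average of $X$ is at most $C\nu$ in every cell and every round. We assume this from now on, and the rest of the argument is deterministic.

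Multiplying $\mathcal Lz\ge0$ by $\varphi_i^2/z$ and integrating by parts yields

$$Q\le\int\rho^2|\nabla V|^2\,\partial_t\ln z+\int\rho^2|F'(V)-a|\,|\nabla V|^2 .\tag{10}$$

In the first term we integrate by parts in time and use $|\ln z|\le C|\ln\epsilon|$. Its integral over $1\le t\le T$ is at most $C|\ln\epsilon|\,(R^2+\iint_{B_R}|\nabla\partial_tV|)$. Since $I$ is constant in the window, $\omega=\partial_tV$ obeys $\partial_t\omega=\nabla^2\omega+F'(V)\omega+O(\epsilon)$. The local energy estimate for this equation is

$$\int_1^T\!\!\int_{B_R}|\nabla\omega|^2\le C\int_0^T\!\!\int_{B_{R+1}}(\omega^2+\epsilon^2).$$

In the second term of (10), the set $y>\nu$ contributes at most $C\nu R^2$ on average over a round. Elsewhere $|F'(V)-a|\le w(V)$, where $w(V)$ is the variation of $F'$ on $[V-\nu,V+\nu]$. The primitive $\tilde w(V)=\int_{-\infty}^Vw$ is bounded by $C\nu$. Therefore

$$\int\rho^2w(V)|\nabla V|^2=-\int\tilde w(V)\,\nabla\cdot(\rho^2\nabla V)$$

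also has time average at most $C\nu R^2$.

Several other contributions to (8) are at most $CR^2$ per window, and so average to at most $C\nu R^2$. These are the first time unit of each window, the random current, and the total derivative. The window containing the sweeps contributes at most $CR^2T$, which is negligible over a round.

Suppose that, in each round after a time $t_0$, the average of $\int_{B_{R+1}}(\partial_tV)^2$ over the random windows is at most $S$. Since $|\dot Y|\le C\epsilon R^2$, Eq. (8) gives $Y_{j+1}\le(1-2\epsilon T)Y_j+C\epsilon Tb_j$ from one window to the next. The numbers $b_j\ge0$ have the round averages just estimated. As $\epsilon\Theta\ll1$, summation yields

$$Y(t)\le CR^2e^{-2\epsilon(t-t_0)}+C\int|\nabla\rho|^2+C|\ln\epsilon|\,\big(\nu R^2+R\sqrt S\big).\tag{11}$$

To bound $S$ we use a weighted energy, as is usual for extended gradient systems [21]. Define

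$$W(V,g)=gV-\int_0^VF,\qquad e=\tfrac12|\nabla V|^2+W(V,g)-\min_uW(u,g)\ge0 .$$

Let $\langle\cdot\rangle_\ell$ be the spatial mean with weight $e^{-s/\ell}$ about any chosen center. From Eq. (1),

$$\frac d{dt}\langle e\rangle_\ell+\frac12\langle(\partial_tV)^2\rangle_\ell\le\frac2{\ell^2}\langle e\rangle_\ell+\langle I^2\rangle_\ell+C\epsilon .$$

Hence, over any interval of length at most $\ell^2$,

$$\sup\langle e\rangle_\ell+\int\langle(\partial_tV)^2\rangle_\ell\,dt\le C\langle e\rangle_\ell^{\rm initial}+C\int\big(\langle I^2\rangle_\ell+\epsilon\big)\,dt .\tag{12}$$

We also need to convert bounds on $\nabla g$ into bounds on $g$. If $\|\nabla g\|_{L^2(B_{4\ell})}\le G\le1$ and $\ell\ge2$, then

$$\operatorname{osc}_{B_\ell}g\le C\,(G^{2/3}+G\ln\ell).\tag{13}$$

Indeed, by Poincaré's inequality the means of $g$ over concentric balls of radii $b$ and $2b$ differ by at most $C(1+b^{-1/2})G$, in the plane or in the slab. Sum over dyadic radii from $G^{2/3}$ to $\ell$, and use $|\nabla g|\le C$ on smaller scales.

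We apply (11) twice. The first time, take $R=1/\nu$ and let $\rho$ fall linearly from 1 at radius $R/2$ to 0 at radius $R$. Equation (12), used in each window with $\ell=R$, gives $S\le C\nu R^2$. Thus for $t\ge t_1$ the mean of $|\nabla g|^2$ over every disc of radius $R/2$ is at most

$$C\nu^{1/2}|\ln\epsilon|\le\gamma^9 .\tag{14}$$

This makes $g$ smooth in most places. That is not yet enough, since one surviving excited spot could reinvade the medium.

It is enough, however, for the pairs of strength $\gamma$ to remove most fronts. At the start of such a pair, call $x$ *good* if $\int_{B_{4/\gamma^2}(x)}|\nabla g|^2\le\gamma^4$. By (14) and Markov's inequality, the remaining points have weight at most $C\gamma$ in any mean of range $\ell=\Theta^{1/2}$. Around a good point, (13) shows that $g$ stays within $\gamma$ of a constant $\bar g$ on $B_{1/\gamma^2}(x)$ throughout the pair. There are two cases.

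- If $\bar g\ge g_*$, then $h(\bar g)$ is the global minimizer of $W(\cdot,\bar g)$. By (7), the negative sweep leaves $\langle e\rangle_{2/\gamma}\le C\gamma$ about $x$. The positive sweep has $\int\langle I^2\rangle_{2/\gamma}\,dt\le C\gamma$, so by (12) it preserves this bound.
- If $\bar g<g_*$, the upper root is the global minimizer, and the positive sweep gives the same bound directly.

Averaging over $x$, we find $\langle e\rangle_\ell\le C\gamma$ after the pair, about every center, with $\ell^2=\Theta$. For the rest of the round, (12) gives $\int\langle(\partial_tV)^2\rangle_\ell\,dt\le C\gamma^{1/2}$. The weight has area of order $\Theta$, which is also the duration of the round. Hence

$$S\le C\gamma^{1/2}$$

for every disc of radius at most $\Theta^{1/2}$, in every round starting after $t_1$.

For the second application of (11), take $R=\gamma^{-1/8}$. We use the logarithmic cutoff familiar from Liouville theorems in the plane [22]: $\rho=1$ within radius $\sqrt R$, and $\rho=2\ln(R/|x|)/\ln R$ from there to radius $R$. Then $\int|\nabla\rho|^2\le C/\ln R\le C\delta^4$. For $t\ge3t_1$, all other terms in (11) are bounded by positive powers of $\epsilon$. Thus $Y\le C\delta^4$ about every center, and (13) gives

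$$\operatorname{osc}g\le C\delta^{4/3}\quad\text{on every disc of radius }\delta^{-5},\tag{15}$$

from time $3t_1$ to the end of the last block.

It remains to bring the now smooth $g$ to its stall value. Every point lies within $\delta^{-4}$ of a point $x'$ whose distance from all centers, for both strengths $\gamma$ and $\delta^4$, is at least $\delta^{-3}$. On $B_{2/\delta^2}(x')$ we have $|I|\le C\delta^3$ throughout the blocks.

Suppose that $g(x')\ge g_*+2\delta$ at the start of a block. As $g$ changes by at most $C\delta^2$ in a block, (15) gives $g\ge g_*+\delta$ on $B_{\delta^{-5}}(x')$ for the whole block. By (6), the negative sweep of strength $\delta^4$ brings $V$ below $V_-+C\delta^4$ on $B_{2/\delta^2}(x')$.

Now take the barrier $\psi$ centered at $x'$, with $\alpha=\delta^2$ and constant $r=1/\alpha$. At this moment it lies above $V$, and (5) gives $N[\psi]\ge\delta-C\delta^2\ge I$. It therefore stays above $V$ for the rest of the block, in spite of the later sweeps. This keeps $V(x')\le V_-+C\delta^2$, and so $\partial_tg(x')\le-c\epsilon$. The first sweep takes a negligible part of the block, so $g(x')$ falls by at least $c\delta^2$.

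In the same way, if $g(x')\le g_*-2\delta$, the positive sweep and the inequality $kV_+>g_*$ make $g(x')$ rise by at least $c\delta^2$. After $\lceil\delta^{-3}\rceil$ blocks we therefore have $|g(x')-g_*|\le3\delta$. By (15), $|g-g_*|\le4\delta$ everywhere. Result (A) applies to the final sweep, and this completes the proof of (B).

Result (B) survives conduction inhomogeneities that are unknown to the controller. Replace $\nabla^2$ by $\nabla\cdot D\nabla$, where $D_0\le D\le1$ for a fixed $D_0>0$ and $|\nabla D|\le\nu$. This admits a hundredfold contrast across layers much thinner than a spiral. The parabolic estimates and heat kernel bounds remain uniform [16,23], and only the following changes are needed.

- In the barrier, use $\Phi(\xi/\sqrt{D(x_0)})$ and adjust the constants to $D_0$. The variation of $D$ adds an error $C\nu/\alpha\ll\alpha$, since every strength used is at least $\gamma$.
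- The squared gradients in $Q$, in $e$ and in the cutoff term of (8) acquire a factor $D$, and (10) keeps its form.
- Equation (8) gains terms in $\nabla D$ whose time average is at most $C\nu R^2$, which (11) already allows.

In this paper we have shown that slowly recovering FitzHugh–Nagumo media have no positive minimum energy per unit area for terminating spatiotemporal chaos. A weak random current and weak sweeps first smooth the recovery variable and then bring it to stall, where one more weak sweep silences the medium. Compared with the array scheme of Ref. [11], the energy falls by an unbounded factor, success is proved for arbitrary initial states, and there is no critical spacing.

These conclusions are asymptotic. The constants deteriorate rapidly with $d$ and $L_z$, the bound (4) decays slowly, and the full signal uses many sweeps over a time of order $|\ln\epsilon|/\epsilon$. We therefore claim no numerical advantage at physiological parameters. Equation (8) also relies on the linear recovery law, so the Luo–Rudy model and state-dependent recovery rates are not covered. Whether the $\epsilon^{1/3}$ cost of (A) can be attained from every initial state remains open.

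---

[1] J. Keener and J. Sneyd, *Mathematical Physiology* (Springer, New York, 1998).

[2] R. A. Gray, A. M. Pertsov and J. Jalife, Nature **392**, 75 (1998).

[3] S. Luther *et al.*, Nature **475**, 235 (2011).

[4] S. Sridhar and S. Sinha, arXiv:1005.5032.

[5] N. DeTal, A. Kaboudian and F. H. Fenton, Proc. Natl. Acad. Sci. USA **119**, e2117568119 (2022).

[6] A. Garzón and R. O. Grigoriev, Chaos **34**, 113110 (2024).

[7] H. Zhang *et al.*, Phys. Rev. Lett. **94**, 188301 (2005).

[8] S. Sinha, A. Pande and R. Pandit, Phys. Rev. Lett. **86**, 3678 (2001).

[9] W.-J. Rappel, F. Fenton and A. Karma, Phys. Rev. Lett. **83**, 456 (1999).

[10] *Control of spiral waves and turbulent states in a cardiac model by travelling-wave perturbations*, arXiv:q-bio/0312041.

[11] S. Sridhar and S. Sinha, EPL **81**, 50002 (2008); arXiv:0711.1489.

[12] N. Roshan, R. Majumder, L. Diaz-Maue and C. Richter, arXiv:2612.09864.

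[13] T. Breiten, K. Kunisch and S. S. Rodrigues, SIAM J. Control Optim. **55**, 2684 (2017); T. Berger, T. Breiten, M. Puche and T. Reis, arXiv:1912.01847; B. Azmi, K. Kunisch and S. S. Rodrigues, arXiv:2111.01329.

[14] J. Löber, S. Martens and H. Engel, arXiv:1405.4321.

[15] P. C. Fife, J. Stat. Phys. **39**, 687 (1985); D. Margerit and D. Barkley, Chaos **12**, 636 (2002).

[16] O. A. Ladyženskaja, V. A. Solonnikov and N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type* (AMS, Providence, 1968).

[17] P. C. Fife and J. B. McLeod, Arch. Ration. Mech. Anal. **65**, 335 (1977).

[18] R. G. Casten and C. J. Holland, J. Differ. Equ. **27**, 266 (1978); H. Matano, Publ. RIMS **15**, 401 (1979).

[19] M. W. Hirsch, J. Reine Angew. Math. **383**, 1 (1988).

[20] K. Azuma, Tôhoku Math. J. **19**, 357 (1967).

[21] Th. Gallay and S. Slijepčević, J. Dyn. Differ. Equ. **13**, 757 (2001).

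[22] H. Berestycki, L. Caffarelli and L. Nirenberg, Ann. Scuola Norm. Sup. Pisa **25**, 69 (1997); N. Ghoussoub and C. Gui, Math. Ann. **311**, 481 (1998).

[23] D. G. Aronson, Bull. Amer. Math. Soc. **73**, 890 (1967).
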